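# The Hypercharge Normalization on Calabi–Yau Manifolds: $E_8\times E_8$ versus $SO(32)$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Direct unification of the supersymmetric standard model in a level one heterotic string calls for a hypercharge normalization $k_1\simeq1.4$, and the only general constraint has been $k_1\ge1$. I show that $k_1$ is much more restricted on smooth Calabi–Yau manifolds. One always has $k_1\ge 23/21$, and the minimal spectrum requires $k_1\ge7/6$. In the $E_8\times E_8$ string the minimal spectrum enforces the GUT bound $k_1\ge5/3$, provided that hypercharge lies in one $E_8$ or that the down quarks get perturbative masses. The $SO(32)$ string behaves differently. I construct a three-family vacuum with $k_1=4/3$ and no massless fractionally charged states, although its colour group is an unbroken $SU(4)$ and it has no Higgs doublets.

&nbsp;

The gauge couplings of the minimal supersymmetric standard model (MSSM) meet about a factor of twenty below the scale $M_{string}\simeq4\times10^{17}$ GeV of the weakly coupled heterotic string. At level one the string boundary condition is [1]

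$$g_3^2=g_2^2=k_1g_1^2 , \tag{1}$$

where $k_1$ depends on the vacuum. Ibáñez [2] observed that most of the mismatch disappears if $k_1$ lies between 1.4 and 1.5. Indeed, one-loop running gives

$$\sin^2\theta_W(M_Z)=\kappa+\frac{1-12\kappa}{1+k_1},\qquad \kappa=\frac{\alpha(M_Z)}{2\pi}\log\frac{M_{string}}{M_Z}\simeq0.0447 . \tag{2}$$

The measured value 0.231 corresponds to $k_1\simeq1.49$, whereas $k_1\ge5/3$ gives at most 0.219. Ref. [2] asked for model independent information on $k_1$, and in particular whether strings obey an analogue of the GUT bound $k_1\ge5/3$.

The only general result is Schellekens' bound $k_1\ge1$ [3]. Dienes, Faraggi and March-Russell [4] proved $k_1\ge5/3$ for a class of free-field embeddings, and warned that smaller values lead to problems with fractional charges. Smaller values were then reported in fermionic models [5], among them $k_1=1.458$, and in $Z_3$ orbifolds [6]. These models contain massless exotic matter. A later orbifold scan which required the exotics to be vector-like found nothing below 5/3 [7], and the fermionic models of ref. [8], which have no massless fractional charges, keep the canonical value.

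For smooth manifolds the closest work is that of Anderson, Constantin, Lee and Lukas [9]. They showed by computer that index conditions exclude almost all non-standard embeddings of hypercharge in a single $E_8$ with $k_1$ within 5% of 5/3. Smaller values, and embeddings in both $E_8$ factors, were not covered. The analogous $SO(32)$ models of ref. [10] have $k_1=5/3$ in the present conventions.

In this note I treat the whole range $k_1<5/3$ analytically, for both heterotic strings and for arbitrary Calabi–Yau manifolds and gauge bundles. The main result is the string analogue of the GUT bound, statement (B) below. I then show by an example that the absence of massless fractional charges does not by itself imply $k_1\ge 5/3$. To my knowledge this is the first three-family example with this property.

Let us first fix the setting. The internal space $X$ is a smooth Calabi–Yau threefold at large radius, and the standard model generators commute with the structure group of the gauge bundle. If roots have length squared two, then $k_1=2|Y|^2$. The hypercharge boson can be massless only if the total gauge flux along $Y$ vanishes in $H^2(X,\mathbb R)$ [11].

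Split the gauge bundle into eigenbundles of $Y$. The adjoint bundle then splits into tensor products of these, which I call *sectors*. Each sector $E$ carries one standard model representation. The net number of chiral multiplets in it is $n(E)=h^1(E)-h^2(E)$. By the index theorem this is the sum of

$$n(x)=-\int_X\Big(\frac{x^3}{6}+\frac{x\,c_2(X)}{12}\Big) \tag{3}$$

over the Chern roots $x$ of $E$. Note that

$$n(x+y)+n(x-y)=2n(x)-\int_X xy^2 . \tag{4}$$

The assumption on the spectrum is the following.

**(H)** *The net numbers of $Q$, $u^c$, $d^c$, $e^c$ and of doublets with $Y=-1/2$ all equal $N>0$. Every charged sector which carries neither an MSSM representation nor its conjugate has $n=0$.*

I call sectors of the last kind exotic. Conditions of this type were also imposed in ref. [9]. They hold for the MSSM spectrum, with or without extra vector-like pairs of MSSM representations. The results are:

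**(A)** *In either heterotic string, the presence of massless $Q,u^c,d^c,e^c$ implies $k_1\ge23/21$.*

**(B)** *In the $E_8\times E_8$ string, (H) implies $k_1>7/6$. It implies $k_1\ge5/3$ as soon as any one of the following holds:*

1. *Hypercharge lies in a single $E_8$.*
2. *The down-type quarks all get masses from the perturbative superpotential.*
3. *$N$ is odd and $\int_XD^3$ is even for every integral class $D$.*

**(C)** *In the $SO(32)$ string without five-branes, (H) implies $k_1\ge7/6$ if there are fewer than $3N$ massless colourless doublets. The MSSM has five, with $N=3$.*

The bound 5/3 is sharp, since it is attained by the known heterotic standard models [12]. The number 23/21 has appeared before in $SU(7)$ and $SU(8)$ orbifold GUTs [13].

Let us start with $E_8\times E_8$. At level one, $SU(3)\times SU(2)$ is generated by roots, and the existence of $Q$ puts both factors in the same $E_8$. Their commutant there is $SU(6)$, and

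$$248=(8,1;1)+(1,3;1)+(1,1;35)+(1,2;20)+\big[(3,2;6)+(\bar3,1;15)+c.c.\big]. \tag{5}$$

The visible bundle $V$ thus has rank six, with Chern roots $x_i$ adding up to zero. Write the eigenvalues of $Y$ on $V$ as $\eta_i+1/6$, and let $V_\eta$ denote the eigenbundles. Then

$$\sum_i\eta_i=-1,\qquad k_1=2\sum_i\eta_i^2-\frac13+k' , \tag{6}$$

where $k'\ge0$ is the contribution of the second $E_8$. The MSSM fields arise as follows.

| Field | Contained in | Condition |
|---|---|---|
| $Q$ | $V$ | $\eta_i=0$ |
| $u^c$ | $\Lambda^2V$ | $\eta_i+\eta_j=-1$ |
| $d^c$ | $\Lambda^2V$ | $\eta_i+\eta_j=0$ |
| $L,\ H_d$ | $\Lambda^3V$ | $\eta_i+\eta_j+\eta_k=-1$ |
| $e^c$ | $V\otimes V^*$ | $\eta_i-\eta_j=1$ |

Suppose from now on that $k_1<5/3$. Then $\sum\eta_i^2<1$, so every $|\eta_i|<1$. Two numbers whose sum or difference is $\pm1$ contribute at least 1/2 to $\sum\eta_i^2$. The pair which gives $u^c$ therefore implies $k_1\ge2/3+k'$, so that $k'<1$. A root of the second $E_8$ with $Y=1$ would need $k'\ge1$. Hence $e^c$ comes from the first $E_8$.

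A pair of entries giving $e^c$ and a pair giving $u^c$ cannot be disjoint, again because $\sum\eta_i^2<1$. Both entries of the $u^c$ pair are negative, so the shared entry is the negative one of the $e^c$ pair. Call it $s-1$. We obtain

$$\eta=(0,\ s,\ -s,\ s-1,\ p,\ q),\qquad p+q=-s,\qquad 0<s<1 . \tag{7}$$

It follows that $\sum\eta_i^2\ge\frac72s^2-2s+1\ge5/7$. By eq. (6) this is (A) for $E_8\times E_8$.

To go further we need a relation among the indices. For each $j$,

$$2\sum_{i\ne j}n(x_j+x_i)=\sum_in(x_i)+2n(x_j)+\sum_{\substack{k<l\\ k,l\ne j}}n(x_j+x_k+x_l). \tag{8}$$

To check this, put $p_m=\sum x_i^m$. The linear parts of the sums over pairs and over triples are $4x_j$ and $6x_j$. Their cubic parts are $p_3+3x_jp_2-2x_j^3$ and $p_3+6x_jp_2-6x_j^3$. Physically, eq. (8) says that any $U(1)$ in $SU(6)$ has equal mixed anomalies with $SU(3)$ and $SU(2)$. The idea of learning about $k_1$ from such Green–Schwarz relations goes back to ref. [14].

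Let $\varphi$ be any function of $\eta$. For a set $S$ of entries write $\varphi(S)=\sum_{i\in S}\varphi(\eta_i)$, and let $\Phi$ be the sum over all six. Multiply eq. (8) by $\varphi(\eta_j)$ and sum over $j$. The weights are constant on each sector, so by (H) the exotic sectors drop out.

The first two terms on the right give $N\Phi+2N\varphi(0)$. The surviving triples are those with sum $-1$, denoted $T$, and their complements. A complement has index $-n(T)$ and weight $\Phi-\varphi(T)$, so the triples give $2\sum_T\varphi(T)n(T)-N\Phi$. Hence

$$\sum_P\varphi(P)\,n(P)=N\varphi(0)+\sum_T\varphi(T)\,n(T), \tag{9}$$

where $P$ runs over the pairs with sum $0$ or $-1$.

Assume first that $p$ and $q$ are both non-zero, so that exactly one entry vanishes. Take $\varphi=1$ at $\eta=0$ and $\varphi=0$ elsewhere. No pair $P$ contains the zero. By eq. (9) the triples $T$ which contain it have total index $-N$, and so the other triples $T$ have total index $2N$.

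Now take $\varphi=1$ for $\eta>0$ and $\varphi=0$ otherwise. A $u^c$ pair has no positive entry and a $d^c$ pair has exactly one, so the left side of eq. (9) is $N$. A triple $T$ containing the zero has no positive entry. For any other $T$ the complement consists of the zero and two opposite entries, so $\varphi(T)=\Phi-1$. We get $N=2N(\Phi-1)$, which is impossible because $\Phi$ is an integer.

Thus $p$ or $q$ vanishes, and a single family of embeddings is left:

$$\eta=(0,\ 0,\ s,\ -s,\ -s,\ s-1),\qquad k_1=\frac76+8\Big(s-\frac14\Big)^2+k',\qquad 0<s<\frac12 . \tag{10}$$

Here every triple $T$ contains exactly one zero, and the only pair $P$ containing a zero is $(0,0)$. With the first choice of $\varphi$, eq. (9) gives

$$n(\Lambda^2V_0)=N . \tag{11}$$

The only other $d^c$ sector, $V_s\otimes V_{-s}$, then has index zero. We now show that each of the three conditions in (B) excludes this family.

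Consider the $U(1)\subset SU(6)$ with charge $1$ on $V_0$ and $-1/2$ on the other four directions. Even if its gauge boson has a Stückelberg mass, it remains a symmetry of the perturbative superpotential. All standard model singlets are neutral under it, and so are all doublets with $Y=\pm1/2$. Their expectation values therefore do not break it. The only fields of charge $\pm2$ are those in $\Lambda^2V_0$ and its dual. By eq. (11), $N$ of the $d^c$ fields have no partner of opposite charge and stay massless. This excludes the family under condition 2.

Next let $\ell$ be the first Chern class of the line bundle $V_s$. Put $x=x_i$ and $y=\ell$ in eq. (4), multiply by a weight $w(\eta_i)$ and sum over $i$. The sectors

$$V_0V_s,\qquad V_0V_s^*,\qquad V_{-s}V_s^*,\qquad V_{s-1}V_s$$

are exotic for $0<s<1/2$, and we have just seen that $n(V_{-s}V_s)=0$. The sector $V_{s-1}V_s^*$ is dual to the unique $e^c$ sector, so it has index $-N$. What remains is

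$$w(s)\,n(2\ell)-N\,w(s-1)=2N\,w(0)-\int_X\ell^2\sum_iw(\eta_i)x_i . \tag{12}$$

For $w=1$ this gives $n(2\ell)=3N$. Since $V_s$ is exotic we have $n(\ell)=0$, and eq. (4) yields $\int_X\ell^3=-3N$. This excludes the family under condition 3. For $w=\eta$ we find

$$\int_X\ell^2\sum_i\eta_ix_i=-N(1+2s)\neq0 . \tag{13}$$

The class $\sum\eta_ix_i$ is the flux of the first $E_8$ along $Y$, and eq. (13) shows that it is non-zero. Hypercharge can then be massless only if it extends into the second $E_8$ and the flux is cancelled there, as in the models of ref. [15]. This excludes the family under condition 1. It also shows that $k'>0$, so that $k_1>7/6$ by eq. (10). The proof of (B) is complete. It did not use the Bianchi identity, so it also holds in the presence of five-branes.

For the traditional compactifications, with a semisimple structure group and discrete Wilson lines, the bound $k_1\ge5/3$ needs no assumption about exotics. In that case every $c_1(V_\eta)$ vanishes rationally. Suppose that $k_1<5/3$ and consider any $e^c$ sector $V_s\otimes V_{s-1}^*$. Each entry equal to $s-1$ must belong to a given $u^c$ pair, so $V_{s-1}$ has rank at most two. So has $V_s$, because $p=q=s$ contradicts eq. (7). The Chern roots of the sector then come in opposite pairs, and the net number of $e^c$ is zero.

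Let us turn to the $SO(32)$ string, with roots $\pm e_I\pm e_J$. Colour acts on the first three coordinates and $SU(2)$ on the next two. We choose the signs so that $e_1+e_4$ is a weight of $Q$. Then

$$Y=\big(\tfrac16-t,\ \tfrac16-t,\ \tfrac16-t;\ t,\ t;\ z_1,\dots,z_{11}\big). \tag{14}$$

Suppose again that $k_1<5/3$, which implies $|t|<1/2$. The antitriplets which are $SU(2)$ singlets have hypercharge $\frac13-2t$ or $t-\frac16\pm z_k$. The presence of $u^c$ therefore requires some $|z_k|=\frac12+t$. If $t\ne0$, the presence of $d^c$ requires a different coordinate with $|z_l|=\frac12-t$, and then

$$k_1\ge\frac76-2t+14t^2\ge\frac{23}{21}. \tag{15}$$

If $t=0$ we have $\sum z_k^2<3/4$. The two coordinates which give $e^c$ contribute at least 1/2 to this sum, so one of them is the coordinate required by $u^c$. Up to signs and ordering,

$$Y=\big(\tfrac16,\tfrac16,\tfrac16;\ 0,0;\ \tfrac12,\tfrac12,\ z_3,\dots,z_{11}\big),\qquad k_1=\frac76+2\sum_{k\ge3}z_k^2 . \tag{16}$$

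This completes the proof of (A).

For (C) we must exclude $t\ne0$. Let $l_1,\dots,l_{16}$ be the Chern roots, with $l_1=l_2=l_3=a$ and $l_4=l_5=b$. The Bianchi identity reads $\sum l_I^2=-2c_2(X)$. Together with eqs. (3) and (4) it gives

$$\sum_I\big[n(b+l_I)+n(b-l_I)\big]=32\,n(b)+2\int_Xb\,c_2(X)=4\,n(2b). \tag{17}$$

For $t\ne0$ the sectors $2b$ and $b-a$ are exotic, while $n(a+b)=N$. The terms with $I>5$ must then add up to $-3N$. These terms count colourless doublets, so at least $3N$ such doublets are massless. This proves (C). The same counting, and the first seven entries of eq. (16), are familiar from intersecting branes [16].

I now construct an $SO(32)$ vacuum of the form (16) with $k_1<5/3$. Let $S_1$ and $S_2$ be smooth cubic surfaces, with hyperplane classes $h_1,h_2$ and exceptional curves $E_i$ and $E_i'$. Let $X\subset S_1\times S_2$ be a smooth divisor $\{\mathcal P=0\}$ of class $h_1+h_2$. This is the simply connected Tian–Yau threefold [17]. Line bundles on it will be written $(D_1,D_2)$.

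A *root* of $S_i$ is a class of degree zero and square $-2$. We use the roots

$$\alpha_1=E_1-E_2,\quad\alpha_2=E_2-E_3,\quad\alpha_3=E_3-E_1,\quad\alpha_0=E_4-E_5,$$

$$\beta_0=E_1'-E_2',\qquad\beta=E_3'-E_4' ,$$

and the line bundles

$$A=(-h_1,h_2),\quad C=(0,\beta),\quad F_i=(\alpha_i,-\beta)\ \ (i=1,2,3),\quad M=(\alpha_0,\beta_0). \tag{18}$$

Take $S_2$ to be the blow-up of six points $p_i$ on a smooth plane cubic, with $p_1-p_2$ of order two and the points otherwise general. The cubic becomes a plane section $Z$ of $S_2$. On $Z$ the class $2\beta_0$ is trivial, while $\beta_0$ and $\beta_0\pm\beta$ are not.

Fix a general point $x_0\in S_1$, and let $\mathcal P$ be general among the bilinear forms vanishing on $\{x_0\}\times Z$. I call this curve $Z$ as well. Such a form is non-degenerate. The threefold is smooth away from $Z$ by Bertini's theorem, and along $Z$ because $\mathcal P(x_0,\cdot)$ cuts out a smooth curve.

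The cohomology of $(D_1,D_2)$ follows from the Künneth formula and the sequence

$$0\to\mathcal O(D_1-h_1,D_2-h_2)\xrightarrow{\ \mathcal P\ }\mathcal O(D_1,D_2)\to\mathcal O_X(D_1,D_2)\to0 . \tag{19}$$

Call a bundle acyclic if all its cohomology vanishes. A root $\rho$ is acyclic on $S_i$, since $h^0=h^2=0$ by degree and $\chi=0$. By Serre duality, so is $\rho-h_i$. The following line bundles are then acyclic on $X$.

(i) Any $(D_1,D_2)$ in which one entry is a root. Each of the first two terms of eq. (19) has an acyclic factor.

(ii) Any $A\otimes(\rho,\rho')$ with $\rho$ and $\rho'$ roots, for the same reason.

(iii) $A$ and $A^2$. Use $\mathcal P$ to identify $H^0(h_1)^*$ with $U=H^0(h_2)$. For $A^m$ with $m=1,2$, the first two terms of eq. (19) have only $H^2$. The map between these groups is

$$\sum_i y_i\frac{\partial}{\partial x_i}:\ S^mU\otimes S^{m-1}U\to S^{m-1}U\otimes S^mU .$$

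This is an $sl_2$ lowering operator from weight $1$ to weight $-1$, so it is an isomorphism.

(iv) $M^2$ and $M^{\pm1}F_i$. In these bundles both entries are non-zero classes of degree zero. Such a class $D$ is non-trivial on a general plane section. Otherwise, blow up the base points of a general pencil, all of whose members are irreducible. Then $D$ would be a multiple of the fibre, contradicting $D^2<0$. Multiplication by a general linear form is therefore an isomorphism $H^*(D-h_i)\to H^*(D)$. So the first map in eq. (19) is an isomorphism on cohomology when $\mathcal P$ is a product of two such forms. If the first factor vanishes at $x_0$, this product belongs to our linear system. The property is open, so it holds for our general $\mathcal P$.

We also need a bundle of rank two. The Hartshorne–Serre construction [18] applies to a smooth curve $Z\subset X$ and a line bundle $M$ such that $\det N_Z\cong M^{-2}|_Z$ and $H^2(X,M^2)=0$. It produces a vector bundle $B$ with

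$$0\to M\to B\to M^{-1}\otimes I_Z\to0 . \tag{20}$$

Our curve is a fibre of $X\to S_1$, so $N_Z$ is trivial, as is $M^2|_Z$. The second condition is part of (iv). Thus $B$ exists, and it has trivial determinant. The gauge bundle is $W\oplus W^*$, where

$$W=A^{\oplus4}\oplus B\oplus C\oplus F_1\oplus F_2\oplus F_3\oplus\mathcal O^{\oplus6} \tag{21}$$

has rank 16. It defines a supersymmetric vacuum if $c_1(W)$ is even, if $ch_2(W)=-c_2(X)$, and if all summands are stable of slope zero [11]. The first condition holds because $c_1(W)=4(h_2-h_1)-2\beta$.

For the second, let $f_i$ be the fibre class of $X\to S_i$. Intersecting with divisors shows that on $X$ one has $h_i^2=3f_i$ and $h_1h_2=3(f_1+f_2)$, and that the product of a root of $S_1$ with a root of $S_2$ vanishes. By adjunction,

$$c_2(X)=9f_1+9f_2+h_1h_2=12(f_1+f_2).$$

Adding the contributions of $A^{\oplus4}$, $B$, $C$ and the $F_i$, in this order, we find

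$$-ch_2(W)=6(f_1+f_2)+(3f_1+2f_2)+f_2+3(f_1+f_2)=c_2(X). \tag{22}$$

No five-branes are needed.

For the third condition, put $J_0=h_1+h_2$ and take the Kähler class to be a large multiple of $J=J_0+\epsilon(\alpha_0+\beta_0)$, with $\epsilon>0$ small. For a class $D$ on $S_1$,

$$J^2\cdot D=(9-2\epsilon^2)\,h_1\cdot D+6\epsilon\,\alpha_0\cdot D , \tag{23}$$

and symmetrically on $S_2$. Hence $A$, $C$ and the $F_i$ have slope zero, while $M$ has slope $-24\epsilon$.

A line bundle of non-negative slope inside $B$ would have to map non-trivially to $M^{-1}\otimes I_Z$. It would equal $M^{-1}(-D)$ for a non-zero effective divisor $D$. For small $\epsilon$ the class $J-J_0/2$ is Kähler, so $J^2\cdot D\ge J_0^2\cdot D/4\ge1/4$. The slope $24\epsilon-J^2\cdot D$ is then negative, and $B$ is stable.

The one-loop corrections to the slope conditions, and the Stückelberg couplings to the dilaton axion, are linear in the numbers $c_1^3$ and $c_1c_2(X)$ of the line bundles [11]. These vanish for $A$, $C$ and the $F_i$.

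The commutant of the structure group is $SU(4)\times SU(2)\times SO(12)\times U(1)^5$. The classes of $A$, $C$ and the $F_i$ obey exactly one linear relation,

$$\tfrac12c_1(C)+\tfrac16\sum_ic_1(F_i)=0 . \tag{24}$$

Exactly one $U(1)$ therefore stays massless. Its generator $R$ has charge 1/2 on $C$ and 1/6 on each $F_i$.

It remains to compute the matter charged under $SU(4)\times SU(2)\times U(1)_R$. The trivial bundle gives no chiral multiplets. Up to duals, the other charged summands of $\Lambda^2(W\oplus W^*)$ are $A\otimes B$ and $A^{-1}C^{\pm1}$, together with

$$A,\quad A^2,\quad AF_i^{\pm1},\quad C,\quad F_i,\quad CF_i^{\pm1},\quad F_iF_j\ (i\neq j),\quad B,\quad B\otimes C,\quad B\otimes F_i . \tag{25}$$

The line bundles in this list are acyclic by (i)–(iii). For $G=\mathcal O,C,F_i$ or $A$, the bundles $M^{\pm1}G$ are acyclic by (i), (ii) and (iv). Eq. (20) then gives

$$H^k(X,B\otimes G)=H^{k-1}(Z,M^{-1}G). \tag{26}$$

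In the first three cases $M^{-1}G$ restricts on $Z$ to $-\beta_0$, $\beta-\beta_0$ and $-\beta-\beta_0$. These are non-trivial of degree zero, so the whole list (25) is acyclic. For $G=A$ the degree on $Z$ is three, so $h^1(A\otimes B)=3$ and $h^2(A\otimes B)=0$.

For $A^{-1}C^{\pm1}$ the middle term of eq. (19) is acyclic, and

$$H^k(X,A^{-1}C^{\pm1})=H^{k+1}(S_2,-2h_2\pm\beta)=H^{1-k}(S_2,h_2\mp\beta)^* .$$

Since $\mp\beta$ is acyclic, the last group can be computed on a plane section, where the degree is three. Again $h^1=3$ and $h^2=0$. The complete charged massless matter is thus

$$3\times\big[(4,2)_0+(\bar4,1)_{1/2}+(\bar4,1)_{-1/2}\big]. \tag{27}$$

With $Y=R+\mathrm{diag}(\frac16,\frac16,\frac16,-\frac12)$ these are three standard families with right-handed neutrinos. The normalization is

$$k_1=2\Big(\frac14+\frac3{36}\Big)+2\Big(\frac3{36}+\frac14\Big)=\frac43 . \tag{28}$$

We conclude that *a level one heterotic vacuum can have three families and $k_1<5/3$ without any massless exotic matter, chiral or vector-like.* The fractionally charged states required by ref. [3] are all massive here.

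Two comments on the reach of these results are in order. The first concerns the example, which is not a realistic model. It has no fields with which to break $SU(4)$, and it has no Higgs doublets. If one sets $p_3-p_4=p_1-p_2$, eq. (26) gives one Higgs pair, but also three pairs of doublets with $Y=\pm1/6$. Moreover, 4/3 lies somewhat below the preferred range. I have not found a vacuum with exactly the MSSM spectrum and $1.4\le k_1\le1.5$.

The second comment concerns the bounds. They apply to the perturbative spectrum on a smooth manifold. They do not cover twisted states of orbifolds or of fermionic models, so there is no conflict with refs. [5,6]. They also leave aside worldsheet instantons, which could give masses to exotics from different sectors or generate the missing down-quark couplings in the family (10).

Within this setting, however, $k_1$ cannot be treated as a free parameter of the $E_8\times E_8$ string. With the MSSM spectrum and perturbative quark masses, eq. (2) gives $\sin^2\theta_W\le0.219$ on every Calabi–Yau manifold, and the difference from experiment has to come from higher-order and threshold corrections. The proposal of ref. [2] remains open in the $SO(32)$ string, where it requires the embedding (16) with $7/60\le\sum_{k\ge3}z_k^2\le1/6$.

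&nbsp;

**References**

[1] P. Ginsparg, Phys. Lett. B197 (1987) 139; V. Kaplunovsky, Nucl. Phys. B307 (1988) 145.

[2] L.E. Ibáñez, *Gauge coupling unification: strings versus SUSY-GUTs*, Phys. Lett. B318 (1993) 73.

[3] A.N. Schellekens, Phys. Lett. B237 (1990) 363.

[4] K.R. Dienes, A.E. Faraggi and J. March-Russell, hep-th/9510223.

[5] S. Chaudhuri, G. Hockney and J. Lykken, hep-th/9510241.

[6] J. Giedt, hep-th/0108244.

[7] S. Raby and A. Wingerter, arXiv:0706.0217.

[8] B. Assel, K. Christodoulides, A.E. Faraggi, C. Kounnas and J. Rizos, arXiv:0910.3697.

[9] L.B. Anderson, A. Constantin, S.-J. Lee and A. Lukas, Phys. Rev. D91 (2015) 046008, arXiv:1411.0034.

[10] H. Otsuka and K. Takemoto, arXiv:1809.00838.

[11] R. Blumenhagen, G. Honecker and T. Weigand, hep-th/0504232, hep-th/0507041 and hep-th/0510049.

[12] V. Bouchard and R. Donagi, hep-th/0512149; L.B. Anderson, J. Gray, A. Lukas and E. Palti, arXiv:1106.4804.

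[13] I. Gogoladze, T. Li, V.N. Şenoğuz and Q. Shafi, hep-ph/0608181.

[14] L.E. Ibáñez, Phys. Lett. B303 (1993) 55.

[15] R. Blumenhagen, S. Moster and T. Weigand, hep-th/0603015; M. Reig and T. Weigand, arXiv:2509.08042.

[16] L.E. Ibáñez, F. Marchesano and R. Rabadán, hep-th/0105155.

[17] G. Tian and S.-T. Yau, in *Mathematical Aspects of String Theory* (World Scientific, 1987).

[18] R. Hartshorne, Math. Ann. 238 (1978) 229; E. Arrondo, *A home-made Hartshorne–Serre correspondence*, math/0610015.
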